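\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oD}{\overline{D}}
\newcommand{\act}{\triangleright}
\newcommand{\mten}{\otimes_{\mathrm{min}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathit{can}}
\newcommand{\blank}{\,\cdot\,}
\newcommand{\spn}{\operatorname{span}}

\title[Free and proper actions of quantum groups]{Free and proper actions of algebraic\\ quantum groups on $C^*$-algebras}
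\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baum, De Commer and Hajac proved that, for an action of a compact quantum group on a unital $C^*$-algebra, freeness is equivalent to a purely algebraic Galois condition, and also to strong monoidality of the functor of associated modules. We remove both the unit and the compactness. The three conditions remain equivalent for every proper action of an algebraic quantum group on an arbitrary $C^*$-algebra. Here properness means only that the canonical map can be defined on some dense invariant ideal of the Peter-Weyl algebra. This is automatic for compact quantum groups, and has its usual meaning for actions on spaces. For a free and proper action, we show that there is a smallest dense invariant ideal, and that it is a Galois extension. Counterexamples show that the passage to an ideal is necessary, and that Ellwood's weaker notion of properness does not suffice.
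\end{abstract}

\maketitle
{\small\tableofcontents}

\section*{Introduction}

\noindent An \emph{algebraic quantum group} \cite{vd98} is a multiplier Hopf $*$-algebra $(\cO,\Delta)$ with a non-zero positive functional $\varphi$ satisfying $(\id\otimes\varphi)\Delta(h)=\varphi(h)1$. Its dual is the convolution algebra
\begin{equation}
\hO:=\{\varphi(h\blank)\;|\;h\in\cO\},
\end{equation}
on which the formula $(\varphi\otimes\omega)\Delta(h)=\chi(\omega)\varphi(h)$ defines a character $\chi$. Examples include compact quantum groups, their duals and their Drinfeld doubles, and all locally compact groups with a compact open subgroup, in particular all totally disconnected ones.

Tensor products, whether over $\C$ or over an algebra, are purely algebraic, except for the spatial tensor product $\mten$. We fix a $C^*$-completion $H$ of $\cO$ on which the elements of $\hO$ are bounded, and such that $\Delta$ extends to a non-degenerate $*$-homomorphism $H\to M(H\mten H)$. The reduced completion \cite{kvd97} has these properties. So does any compact quantum group $(H,\Delta)$, with $\cO$ its Hopf $*$-algebra of matrix coefficients.

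Let $A$ be a $C^*$-algebra, with or without unit. An \emph{action} of $(H,\Delta)$ on $A$ is an injective non-degenerate $*$-homomorphism $\delta\colon A\to M(A\mten H)$ such that $(\delta\otimes\id)\circ\delta=(\id\otimes\Delta)\circ\delta$ and the closed linear span of $\delta(A)(1\otimes H)$ is $A\mten H$.

\begin{definition}[\cite{e00}]
The action is \emph{free} if the linear span of $(A\otimes1)\delta(A)$ is strictly dense in $M(A\mten H)$.
\end{definition}

\noindent If this span is contained in $A\mten H$, then freeness means that it is norm dense there. This follows from the Hahn-Banach theorem, because bounded functionals have strictly continuous extensions to the multiplier algebra.

The algebra $\hO$ acts on $A$ by $\omega\act a:=(\id\otimes\omega)\delta(a)$. The \emph{Peter-Weyl algebra} of the action is the dense $*$-subalgebra
\begin{equation}
\cP_H(A):=\spn\{\omega\act a\;|\;\omega\in\hO,\ a\in A\}.
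\end{equation}
A subspace is called \emph{invariant} if it is an $\hO$-submodule.

\begin{definition}\label{proper}
A dense invariant $*$-ideal $I$ of $\cP_H(A)$ is \emph{admissible} if
\begin{equation}\label{adm}
(I\otimes1)\delta(I)\subseteq I\otimes\cO .
\end{equation}
The action is \emph{proper} if an admissible ideal exists.
\end{definition}

\noindent Every action of a compact quantum group is proper, and for a group acting on a locally compact space we recover the usual notion (Section~\ref{special}). For $x$ in an admissible ideal $I$, the average $E(x):=(\id\otimes\varphi)\delta(x)$ exists as a multiplier of $I$. These averages form an algebra $B:=E(I)$, which plays the role of the base space.

\begin{definition}
The action satisfies the \emph{Peter-Weyl-Galois (PWG) condition} if, for some admissible ideal $I$, the canonical map
\begin{equation}
\can\colon I\underset{B}{\otimes}I\longrightarrow I\otimes\cO,\qquad x\otimes y\longmapsto(x\otimes1)\delta(y),
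\end{equation}
is bijective.
\end{definition}

By a \emph{representation} we mean a left $\hO$-module $V$ with $\hO V=V$. Tensor products of representations carry the diagonal action. We put $V_\chi:=V/\spn\{\omega v-\chi(\omega)v\}$, and define the \emph{associated module} to be the $B$-bimodule $I\Box V:=(I\otimes V)_\chi$.

\begin{definition}
The action is \emph{strongly monoidal} if, for some admissible ideal $I$ and all representations $V$ and $W$, the map
\begin{align}\label{beta}
\beta\colon(I\Box V)\underset{B}{\otimes}(I\Box W)&\longrightarrow I\Box(W\otimes V),\\
[x\otimes v]\otimes[y\otimes w]&\longmapsto\sum_i\big[x_i\otimes\varphi(h_i\blank)w\otimes v\big],\nonumber
\end{align}
is bijective. Here $(x\otimes1)\delta(y)=\sum_ix_i\otimes h_i$.
\end{definition}

\noindent In the compact case, $I\Box V$ is the cotensor product and $\beta$ is the multiplication of sections. The factors $V$ and $W$ change places only because we use left modules instead of left comodules. Our main result is:

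\begin{theorem}\label{main}
For a proper action of an algebraic quantum group on an arbitrary $C^*$-algebra $A$, the following conditions are equivalent:
\begin{enumerate}
\item The action is free.
\item The action satisfies the PWG-condition.
\item The action is strongly monoidal.
\end{enumerate}
When they hold, $\cP_H(A)$ has a smallest dense invariant ideal $\cP$. This ideal is admissible, and the maps $\can$ and $\beta$ are bijective for $I=\cP$.
\end{theorem}

\noindent No separability, unimodularity or amenability is assumed. If the quantum group is compact and $A$ is unital, the only admissible ideal is $\cP_H(A)$, and we recover the theorem of Baum, De Commer and Hajac \cite[Theorem~0.4]{bdh17}. Their theorem is not used in our proof. Dropping just the unit gives:

\begin{theorem}\label{compact}
Let a compact quantum group act on a $C^*$-algebra $A$, with fixed-point algebra $A^{\mathrm{co}H}$. Let $\cP$ be the ideal of $\cP_H(A)$ generated by the Pedersen ideal of $A^{\mathrm{co}H}$, and let $B=\cP\cap A^{\mathrm{co}H}$. Then the action is free if and only if $\can\colon\cP\otimes_B\cP\to\cP\otimes\cO$ is bijective, and if and only if all the maps $\beta$ for $\cP$ are bijective.
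\end{theorem}

To see what the smallest ideal is classically, let $G$ be a locally compact group with a compact open subgroup $K$. For a locally compact Hausdorff right $G$-space $X$, write $\cO(X)$ for the algebra of those functions in $C_c(X)$ whose $K$-translates span a finite-dimensional space. Then $\cO(G)$ is the algebraic quantum group attached to $G$ in \cite{lvd08}.

\begin{theorem}\label{classical}
A proper action of $G$ on $X$ is free if and only if the map
\[
\cO(X)\underset{C_c(X/G)}{\otimes}\cO(X)\longrightarrow\cO(X)\otimes\cO(G),\qquad f\otimes f'\longmapsto\big((x,g)\mapsto f(x)f'(xg)\big),
\]
is bijective.
\end{theorem}

The closest earlier result beyond \cite{bdh17} is due to De Commer and Yamashita \cite{dy13}. They allow $A$ to be non-unital, keep the quantum group compact, and characterize freeness by saturation and by unitarity of Galois maps between \emph{completed} tensor products. Further characterizations in the compact unital case are given in \cite{sw17}. Ellwood's condition is studied for non-compact groups in \cite{t22}, and for discrete quantum groups in \cite{s26}. We know of no earlier derivation of the algebraic Galois condition from freeness for general non-unital algebras or for non-compact quantum groups.

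The algebraic framework is that of Van Daele and Zhang \cite{vdz99}. From their theory we take condition \eqref{adm}, the description of $\can$ in terms of the smash product, and the idea of deducing injectivity from surjectivity. The construction of $\cP$ is modelled on Pedersen's construction of the smallest dense ideal of a $C^*$-algebra \cite[Section~5.6]{p79}. Ara \cite{a01} showed that Pedersen ideals turn $C^*$-algebraic Morita equivalences into algebraic ones. The difficulty specific to the non-compact case is that freeness is a statement about the supremum norm, which does not control convolution. We overcome it with a finite-dimensionality principle (Lemma~\ref{baire}), obtained from the Baire category theorem and an argument of Flanders \cite{f62}.

The setting of Theorem~\ref{main} is sharp in several respects. It does not cover groups such as $\mathbb{R}$, but for them there is no algebra $\cO$ with which to state the theorem: by \cite{lvd08}, $C_0(G)$ contains a dense multiplier Hopf $*$-algebra only if $G$ has a compact open subgroup. Moreover, $\cP$ cannot be replaced by $\cP_H(A)$, properness cannot be weakened to Ellwood's condition $(A\otimes1)\delta(A)\subseteq A\mten H$, and a hereditary subalgebra satisfying \eqref{adm} need not contain a Galois extension.

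Section~\ref{prelim} sets up the smash product. Section~\ref{core} proves the equivalence of (1) and (2), and Section~\ref{monoidal} that of (2) and (3). In Section~\ref{special} we deduce Theorems~\ref{compact} and~\ref{classical}. In Section~\ref{appl} we extend the saturation theorem of \cite{dy13} to proper actions. The appendix contains the three counterexamples.

\section{The Peter-Weyl algebra and its smash product}\label{prelim}

We use the following standard facts \cite{vd98,kvd97,dvz99}. The dual $\hO$ is an algebraic quantum group, with coproduct given by $\omega(kl)=\omega_{(1)}(k)\omega_{(2)}(l)$, and it separates the points of $\cO$. Both antipodes, denoted by $S$, are bijective. Every finite subset of $\cO$ or $\hO$ has a two-sided local unit. Consequently, every finite subset of a representation is fixed by some element of $\hO$. There is a faithful positive right invariant functional $\psi$ on $\cO$, and each of the maps $h\mapsto\varphi(h\blank)$, $h\mapsto\varphi(\blank h)$, $h\mapsto\psi(h\blank)$ is a bijection $\cO\to\hO$. Finally,
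\begin{equation}\label{strong}
S\big((\id\otimes\varphi)(\Delta(k)(1\otimes g))\big)=(\id\otimes\varphi)((1\otimes k)\Delta(g)).
\end{equation}
Sweedler notation is used only where the legs are covered, if necessary by local units, so that all sums are finite. We write $\omega\act k:=(\id\otimes\omega)\Delta(k)$ for $k\in\cO$, and abbreviate $\cP_H(A)$ to $\cA$.

\begin{lemma}\label{rank}
\textup{(a)} Given $\omega\in\hO$ and $h\in\cO$, there are finitely many $\omega_i\in\hO$ and $h_i\in\cO$ such that, for all $k\in\cO$ and $a\in A$,
\[
(\omega\act k)h=\sum_i\omega_i(k)h_i,\qquad\delta(\omega\act a)(1\otimes h)=\sum_i(\omega_i\act a)\otimes h_i .
\]
The analogous statement holds with $h$ on the left.

\textup{(b)} $\cA$ is a dense $*$-subalgebra of $A$ and an $\hO$-module $*$-algebra.
\end{lemma}

\begin{proof}
(a) Write $\omega=\varphi(\blank g)$. By \eqref{strong},
\[
S\big((\omega\act k)h\big)=(\id\otimes\varphi)\big((1\otimes k)(S(h)\otimes1)\Delta(g)\big).
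\]
As $(S(h)\otimes1)\Delta(g)\in\cO\otimes\cO$, this gives the first formula. By strict continuity, it can be applied to the second leg of $\delta(a)$, and coassociativity then gives the second formula. For $h$ on the left, use $\Delta(g)(S(h)\otimes1)$.

(b) Density follows by applying $\id\otimes\omega$ to $\delta(A)(1\otimes\cO)$. We have $(\omega\act a)^*=S(\omega)^*\act a^*$, since $S(\omega)^*(k)=\overline{\omega(k^*)}$. Given $\omega,\theta\in\hO$, choose $e\in\cO$ with $\omega=\omega(e\blank)$, and write $e(\theta\act k)=\sum_j\theta_j(k)h_j$. Then $\sum_j\theta_j\otimes\omega(h_j\blank)=\omega_{(1)}\theta\otimes\omega_{(2)}$, so (a) yields
\[
\omega\act\big((\theta\act b)a\big)=(\omega_{(1)}\theta\act b)(\omega_{(2)}\act a).
\]
This is the module algebra identity. It also shows that $\cA\cA\subseteq\cA$, because the tensors $\omega_{(1)}\theta\otimes\omega_{(2)}$ span $\hO\otimes\hO$.
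\end{proof}

By (a), $\delta(I)(1\otimes\cO)\subseteq I\otimes\cO$ for every invariant subspace $I\subseteq\cA$. Using local units, we see that \eqref{adm} holds for an invariant ideal as soon as $(I\otimes1)\delta(I)\subseteq A\otimes\cO$. From (b) we obtain
\begin{equation}\label{move}
(\omega\act x)y=\omega_{(1)}\act\big(x\,(S(\omega_{(2)})\act y)\big),\qquad x,y\in\cA .
\end{equation}

Let $D:=\cA\#\hO$ be the smash product \cite{dvz99}. It is the $*$-algebra spanned by the products $x\omega$, with the commutation rules
\[
\omega x=(\omega_{(1)}\act x)\,\omega_{(2)},\qquad x\omega=\omega_{(2)}\,(S^{-1}(\omega_{(1)})\act x).
\]
Multiplication identifies it with both $\cA\otimes\hO$ and $\hO\otimes\cA$. In particular, finite subsets of $D$ have local units in $\hO$. The algebra $D$ acts on $\cA$ by $(x\omega)\act y:=x(\omega\act y)$. For an invariant ideal $I$, the space $D_I:=I\hO=\hO I$ is an ideal of $D$.

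Let $\oD$ be the space of all linear maps $\cO\to A$, with the topology of pointwise norm convergence. We embed $D$ in $\oD$ by $(x\omega)(k):=\omega(k)x$. \emph{Density of a subspace of $D$ always refers to this topology.} If $I$ is dense in $A$, then $D_I$ is dense in $\oD$. For $r\in D$, $y\in\cA$ and $\theta\in\hO$, we have
\begin{equation}\label{mult}
\begin{aligned}
(yr)(k)&=y\,r(k),&(ry)(k)&=r(y_{(1)}k)\,y_{(0)},\\
(r\theta)(k)&=r(\theta\act k),\qquad&(\theta r)(k)&=\theta(\blank k_{(1)})\act r(k_{(2)}),
\end{aligned}
\end{equation}
where $\delta(y)(1\otimes k)=y_{(0)}\otimes y_{(1)}k$. For fixed $k$, each formula involves only finitely many values of $r$. Thus $\oD$ is a bimodule over $\cA$, $\hO$ and $D$, and multiplication by a fixed element is continuous.

We call a subset of $\oD$ \emph{finitely supported} if it is contained in $A\otimes W$ for some finite-dimensional $W\subseteq\hO$. Such a space $A\otimes W$ is closed in $\oD$, and its topology is that of the Banach space $A^{\dim W}$.

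\begin{lemma}\label{regular}
There is a faithful $*$-representation $\pi$ of $D$ by adjointable operators on a Hilbert $A$-module which is continuous on finitely supported subspaces. For $p\in\hO$ and $k\in\cO$, there is a constant $C$ such that
\begin{equation}\label{lower}
\|(pr)(k)\|\leq C\,\|\pi(r)\|\qquad\text{for all }r\in D.
\end{equation}
\end{lemma}

\begin{proof}
We take the regular representation, which defines the reduced crossed product. Complete $A\otimes\cO$ for the inner product $\langle b\otimes l,a\otimes k\rangle:=\psi(l^*k)b^*a$, and put
\[
\pi(x\omega)(a\otimes k):=\delta(x)\big(a\otimes(\omega\act k)\big).
\]
Here $M(A\mten H)$ acts because the functionals $\psi(l^*\blank l)$ are bounded on $H$. The operator $k\mapsto\omega\act k$ has adjoint $k\mapsto\omega^*\act k$, and is bounded as a slice of the isometry $k\otimes l\mapsto\Delta(k)(1\otimes l)$. Hence $\|\pi(x\omega)\|\leq C_\omega\|x\|$, which is the asserted continuity. If $p=\psi(l^*\blank)$, then \eqref{mult} gives
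\[
\langle b\otimes l,\pi(r)(a\otimes k)\rangle=b^*\,(pr)(k)\,a .
\]
This proves \eqref{lower}. Faithfulness follows by choosing $p$ with $pr=r$.
\end{proof}

Next, we move the canonical map into $D$. The map
\[
\cF\colon A\mten H\longrightarrow\oD,\qquad\cF(t)(k):=(\id\otimes\varphi(\blank k))(t),
\]
is continuous and sends $x\otimes h$ to $x\varphi(h\blank)$. So it restricts to a bijection $I\otimes\cO\to D_I$ for each invariant ideal $I$. Although $\varphi$ need not belong to $\hO$, every $x\in\cA$ defines an element $x\varphi\in\oD$, namely $k\mapsto\varphi(k)x$. By \eqref{mult}, the invariance of $\varphi$ and the definition of $\chi$,
\begin{equation}\label{phi}
\theta(x\varphi)=(\theta\act x)\varphi,\qquad(x\varphi)\theta=\chi(\theta)\,x\varphi,\qquad(x\varphi y)(k)=x\big(\varphi(\blank k)\act y\big).
\end{equation}
Choose $\omega$ with $\chi(\omega)=1$, and put $\theta':=\chi(\omega\theta_{(2)})S^{-1}(\theta_{(1)})\in\hO$. Then
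\begin{equation}\label{right}
x\varphi y\theta=x\varphi\,\omega y\theta=x\varphi\,(\theta'\act y).
\end{equation}

Now let $I$ be admissible. Then $\cF((x\otimes1)\delta(y))=x\varphi y$ for $x,y\in I$. By \eqref{phi} and \eqref{right},
\[
J_I:=\spn\{x\varphi y\;|\;x,y\in I\}\subseteq D_I
\]
is an ideal of $D$. By the last formula in \eqref{phi}, its closure does not depend on $I$.

For $x\in I$, the multiplier $E(x)$ of $I$ is defined by
\[
yE(x):=(\id\otimes\varphi)\big((y\otimes1)\delta(x)\big),\qquad E(x)y:=(\id\otimes\varphi)\big(\delta(x)(y\otimes1)\big).
\]
In any finite number of such products, we may replace $E$ by the action of $\varphi(\blank h)\in\hO$, where $h$ is a suitable local unit.

\begin{lemma}\label{base}
The space $B=E(I)$ is an algebra, and its left and right actions on $I$ commute with that of $\hO$. The map $\can$ is well defined, and $\cF\circ\can\colon I\otimes_BI\to D_I$ is left $D$-linear with range $J_I$. Moreover, $(u\varphi v)\act x=uE(vx)$ for $u,v,x\in I$.
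\end{lemma}

\begin{proof}
Define $\epsilon\colon D\to\cA$ by $\epsilon(x\omega):=\omega(1)x$. Then
\[
\epsilon(\theta r)=\theta\act\epsilon(r),\qquad\epsilon(rx)=r\act x,\qquad\epsilon(y\varphi x)=yE(x).
\]
The last two identities give the final assertion. The first and third, with \eqref{phi}, give $\theta\act(yE(x))=(\theta\act y)E(x)$. Taking adjoints gives the same on the other side. It follows that $E(y)E(x)=E(yE(x))$. The remaining assertions now follow from \eqref{phi}.
\end{proof}

\section{Equivalence of freeness and Peter-Weyl-Galois}\label{core}

If $\can$ is surjective for an admissible ideal $I$, then the span of $(A\otimes1)\delta(A)$ contains $I\otimes\cO$, so the action is free.

For the converse, let the action be free, and fix an admissible ideal $I$. The span of $(I\otimes1)\delta(I)$ is then a norm dense subspace of $A\mten H$. Applying $\cF$, we find that
\begin{equation}\label{dense}
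J_I\text{ is dense in }\oD .
\end{equation}
This is the only consequence of freeness used in the rest of the section. Our first aim is to show that the corners of $D$ cut out by elements of $D_I$ are finitely supported. It rests on the following lemma, which does not involve the action.

\begin{lemma}\label{baire}
Let $X$ and $Y$ be Banach spaces, and let $t\colon X\to Y\otimes\cO$ be a linear map such that $(\id\otimes\omega)\circ t$ is bounded for each $\omega\in\hO$. Suppose that some $p\in\hO$, acting on the second leg, fixes every element of $t(X)$. Then $t(X)\subseteq Y\otimes W$ for a finite-dimensional subspace $W\subseteq\cO$.
\end{lemma}

\begin{proof}
Fix $k\in\cO$ with $\varphi(k)=1$. For $t(x)=\sum_iy_i\otimes h_i$, put
\[
T(x):=\sum_iy_i\otimes(h_i\otimes1)\Delta(k)\in(Y\otimes\cO)\otimes\cO .
\]
We consider the rank of $T(x)$ as a tensor with the two factors $Y\otimes\cO$ and $\cO$. For $f\in Y^*$ and $\omega,\theta\in\hO$, the number
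\[
(f\otimes\omega\otimes\theta)(T(x))=\big(f\otimes\omega(\blank(\theta\act k))\big)(t(x))
\]
depends continuously on $x$. The set $X_n:=\{x\;|\;\operatorname{rank}T(x)\leq n\}$ is defined by the vanishing of determinants of such numbers, so it is closed. By Baire's theorem, some $X_n$ has an interior point. Since $X_n-X_n\subseteq X_{2n}$ and $X_{2n}$ is stable under scalars, $X=X_{2n}$.

We now argue as in \cite{f62}. Choose $x_0$ for which the rank $n$ of $T(x_0)$ is maximal. Let $U\subseteq Y\otimes\cO$ and $Z\subseteq\cO$ be the $n$-dimensional spaces with $T(x_0)\in U\otimes Z$. We claim that
\begin{equation}\label{flanders}
T(X)\subseteq U\otimes\cO+(Y\otimes\cO)\otimes Z .
\end{equation}
Indeed, in suitable bases $T(x_0)+\lambda T(x)$ is a finite block matrix $\left(\begin{smallmatrix}1+\lambda a&\lambda b\\ \lambda c&\lambda d\end{smallmatrix}\right)$. For small $\lambda\neq0$, its rank is $n+\operatorname{rank}\big(d-\lambda c(1+\lambda a)^{-1}b\big)$. Maximality of $n$ forces $d=0$, which is \eqref{flanders}.

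Let $e\in\cO$ be a local unit for $Z$ and for the second legs of the elements of $U$. By \eqref{flanders},
\[
\sum_iy_i\otimes\big((1-e)h_i\otimes1\big)\Delta(k)\big(1\otimes(1-e)\big)=0 .
\]
Apply $\varphi$ to the last leg, and put $e':=(\id\otimes\varphi)(\Delta(k)(1\otimes e))\in\cO$. We obtain
\[
\sum_iy_i\otimes(1-e)h_i(1-e')=0 .
\]
As $e$ and $e'$ do not depend on $x$, this shows that $t(X)\subseteq Y\otimes(e\cO+\cO e')$. Hence $t(X)\subseteq Y\otimes W$ with $W:=p\act(e\cO+\cO e')$. Finally,
\[
p\act(eh)=(p_{(1)}\act e)(p_{(2)}\act h),\qquad p\act(he')=(p_{(1)}\act h)(p_{(2)}\act e').
\]
As functions of $h$, these are finite sums of maps that have finite rank by Lemma~\ref{rank}(a). So $W$ is finite dimensional.
\end{proof}

\begin{lemma}\label{corner}
For all $u,v\in D_I$, the space $uDv$ is finitely supported.
\end{lemma}

\begin{proof}
We may assume that $u=c\omega$ and $v=\theta d$ with $c,d\in I$. Since $I$ is an ideal of $\cA$, the elements $c(\omega\act a)$ and $(\theta'\act b)d$ belong to $I$ for \emph{all} $a,b\in A$. Therefore
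\[
t(a,b):=\big(c(\omega\act a)\otimes1\big)\,\delta\big((\theta'\act b)d\big)
\]
defines a bilinear map $A\times A\to A\otimes\cO$. For $\kappa\in\hO$, the bilinear map
\begin{equation}\label{slice}
(\id\otimes\kappa)(t(a,b))=c(\omega\act a)\,\big(\kappa\act((\theta'\act b)d)\big)
\end{equation}
is bounded. By \eqref{move} and continuity, there are finitely many $\theta_j\in\hO$ and $d_j\in I$ such that $(\theta'\act b)d=\sum_j\theta_j\act(bd_j)$ for all $b\in A$. A local unit $p$ for the $\theta_j$ thus fixes all these elements. So \eqref{slice} does not change when $\kappa$ is replaced by $\kappa p$. This means that $p$, acting on the second leg, fixes every $t(a,b)$.

Apply Lemma~\ref{baire} to $t(a,\blank)$ for fixed $a$. It shows that $t(a,\blank)$ is an element of $\mathcal{L}(A)\otimes\cO$, where $\mathcal{L}(A)$ is the Banach space of bounded operators on $A$. Now apply Lemma~\ref{baire} again, with $Y=\mathcal{L}(A)$, to the map $a\mapsto t(a,\blank)$. We obtain one finite-dimensional $W$ with $t(a,b)\in A\otimes W$ for all $a$ and $b$.

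By \eqref{phi} and \eqref{right}, $u(x\varphi y)v=\cF(t(x,y))$ for $x,y\in I$. Hence $uJ_Iv$ lies in the closed finitely supported space $\cF(A\otimes W)$. By \eqref{dense}, so does $uDv$.
\end{proof}

This allows us to use functional calculus without leaving $D$.

\begin{lemma}\label{cstar}
Let $F\subseteq D_I$ be a finite self-adjoint set, and let $C_F$ be the closed linear span of $F\cup FF\cup FDF$ in $\oD$. Then $C_F$ is a $*$-subalgebra of $D$. It is a $C^*$-algebra for the norm $\|\pi(\blank)\|$, and this norm defines its topology.
\end{lemma}

\begin{proof}
The span of $F\cup FF\cup FDF$ is a $*$-algebra. By Lemma~\ref{corner}, its closure $C_F$ is a closed subspace of some Banach space $A\otimes W$. Let $p\in\hO$ be a local unit for $F$. Then $pr=r$ for all $r\in C_F$. For $a\in A$ and $\omega\in\hO$, the element $p(a\omega)=(p_{(1)}\act a)p_{(2)}\omega$ lies in $D$, whence $C_F\subseteq D$. By Lemma~\ref{regular}, $\pi$ is bounded and bounded below on $C_F$. Thus $\pi(C_F)$ is the norm closure of a $*$-algebra of operators. As $\pi$ is faithful, the lemma follows.
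\end{proof}

Call a finite row $\xi$ with entries in $D$ \emph{local} if $\xi e=\xi$ for some square matrix $e$ with entries in $D_I$. Let $N$ be the set of all products $\xi b$ of a local row $\xi$ and a column $b$ with entries in $D$. A concatenation of local rows is local, so $N$ is an ideal of $D$. It is stable under multiplication by $\cA$ and $\hO$, is contained in $D_I$, and contains the entries of every local row.

\begin{lemma}\label{smallest}
Every $u\in D_I$ is a limit of local rows of length one, both in $\oD$ and for the norm $\|\pi(\blank)\|$. The ideal $N$ is the smallest dense ideal of $D$.
\end{lemma}

\begin{proof}
Let $f_\varepsilon\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. In the $C^*$-algebra $C_{\{u,u^*\}}$, the elements $u_\varepsilon:=uf_\varepsilon(u^*u)$ converge to $u$. They satisfy $u_\varepsilon f_{\varepsilon/2}(u^*u)=u_\varepsilon$, and $f_{\varepsilon/2}(u^*u)\in u^*uD\subseteq D_I$. This proves the first assertion and the density of $N$.

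Let $J$ be a dense ideal of $D$, and let $\xi e=\xi$ with $e\in M_n(D_I)$. Let $F$ consist of the entries of $e$ and their adjoints. If a net $j_\lambda\in M_n(J)$ converges to $e$ entrywise, then $ej_\lambda e\to e^3$ in the $C^*$-algebra $M_n(C_F)$. So there is $j\in M_n(J)$ such that $s:=e^3-eje$ has norm less than one. Since $\xi(1-s)=\xi eje$, we have
\[
\xi=\xi eje\,(1-s)^{-1},\qquad(1-s)^{-1}\in1+M_n(C_F)\subseteq1+M_n(D).
\]
Hence the entries of $\xi$ lie in $J$, and $N\subseteq J$.
\end{proof}

\begin{proposition}\label{pedersen}
The set $\cP:=\{x\in\cA\;|\;\hO x\subseteq N\}$ is the smallest dense invariant ideal of $\cA$. It is admissible, and $D_\cP=N$. It contains the entries of every row $\mathbf{x}$ over $\cA$ such that $\mathbf{x}e=\mathbf{x}$ for some matrix $e$ over $I$.
\end{proposition}

\begin{proof}
Clearly $\cP$ is a right ideal. It is a left ideal and invariant because
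\[
\omega yx=(\omega_{(1)}\act y)\,\omega_{(2)}x,\qquad\omega(\theta\act x)=\omega\theta_{(1)}\,x\,S(\theta_{(2)}).
\]
Suppose that $x_j=\sum_ix_ie_{ij}$ with $e_{ij}\in I$. Given $\omega\in\hO$, choose a local unit $q\in\hO$ for the elements $\omega x_i$. Then $\omega x_j=\sum_i(\omega x_i)(qe_{ij})$. So the row $(\omega x_i)_i$ is local, which proves the last assertion.

Next, let $r\in D$ satisfy $re=r$ with $e\in D_I$. Write $r=\sum_ix_i\omega_i$ with linearly independent $\omega_i$, and choose $k_j\in\cO$ with $\omega_i(k_j)=\delta_{ij}$. Then
\[
x_j=(re)(k_j)=\sum_ix_i\,(\omega_ie)(k_j),\qquad(\omega_ie)(k_j)\in I .
\]
Hence $x_j\in\cP$, so that all values of $r$ lie in $\cP$. By Lemma~\ref{smallest}, each $x\omega$ with $x\in I$ is a pointwise limit of such elements $r$. Therefore $\cP$ is dense.

By definition $D_\cP\subseteq N$, and equality holds because $D_\cP$ is a dense ideal. For any dense invariant ideal $I'$, we have $D_\cP=N\subseteq D_{I'}$, whence $\cP\subseteq I'$. Taking $I'=\cP^*$ and $I'=I$, and using the remark after Lemma~\ref{rank}, we see that $\cP$ is admissible.
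\end{proof}

It remains to prove that the canonical map of $\cP$ is bijective. Let $B=E(\cP)$.

\smallskip
\noindent\emph{Surjectivity.} The ideal $J_\cP\subseteq D_\cP$ has the same closure as $J_I$, so it is dense. By Lemma~\ref{smallest} and Proposition~\ref{pedersen},
\begin{equation}\label{onto}
J_\cP=N=D_\cP .
\end{equation}
By Lemma~\ref{base}, this says that $\can$ is surjective.

\smallskip
\noindent\emph{Injectivity.} Let $L\subseteq\cP\otimes_B\cP$ be the kernel of $\can$. We first show that $N$ annihilates $L$. Take $m=\sum_ix_i\otimes y_i\in L$. Then $\sum_ix_i(\theta\act y_i)=0$ for all $\theta\in\hO$. By \eqref{move}, also $\sum_i(\theta\act x_i)y_i=0$ for all $\theta$. For $u,v\in\cP$ and a suitable $\omega\in\hO$, Lemma~\ref{base} now gives
\[
(u\varphi v)m=u\otimes\sum_iE(vx_i)y_i=u\otimes(\omega_{(1)}\act v)\sum_i(\omega_{(2)}\act x_i)y_i=0 .
\]
By \eqref{onto}, $NL=0$.

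The ring $N$ need not have local units, so one more step is required. By minimality, $\cP$ is spanned by $\cP\cP$, and hence by $N\act\cP$. By the definition of $N$, we can therefore write $m=\xi\mathbf{m}$, where $\xi=\xi e$ is a local row and $\mathbf{m}$ is a column over $\cP\otimes_B\cP$. Choose a $C^*$-algebra $C_F$ containing the entries of $\xi$ and $e$, and form in its matrix spaces the elements
\[
c:=(\xi^*\xi)^{1/4},\qquad\eta:=\lim_{\varepsilon\to0^+}(\xi\xi^*+\varepsilon)^{-1/4}\xi .
\]
The limit exists because $t^{1/2}(t+\varepsilon)^{-1/4}\to t^{1/4}$ uniformly on bounded subsets of $[0,\infty)$. We have $\xi=\eta c$ and $\eta e=\eta$. In particular, the entries of $\eta$ lie in $N$. The column $s:=\cF(\can(\mathbf{m}))$ satisfies $\xi s=0$. Applying the faithful representation $\pi$, we infer that $cs=0$. Thus the entries of $c\mathbf{m}$ lie in $L$, and $m=\eta(c\mathbf{m})\in NL=0$.

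\smallskip
We have proved the equivalence of (1) and (2) in Theorem~\ref{main}, together with the assertions about $\cP$ and its canonical map.

\section{Equivalence of Peter-Weyl-Galois and strong monoidality}\label{monoidal}

For unital comodule algebras over Hopf algebras, the link between the Galois condition and monoidality goes back to Ulbrich and Schauenburg; see \cite[Section~2]{bdh17}. The following version completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{mon}
Let $I$ be an admissible ideal. Then the maps \eqref{beta} are well defined. They are all bijective if and only if the canonical map of $I$ is bijective.
\end{theorem}

\begin{proof}
Note that $M_\chi=\C_\chi\otimes_{\hO}M$. Since $\hO$ has local units, $\hO_\chi\cong\C$ and $\hO\otimes_{\hO}W\cong W$ for every representation $W$. Consequently, there are isomorphisms
\[
(D_I)_\chi\longrightarrow I,\quad[\omega y]\longmapsto\chi(\omega)y,\qquad\qquad D_I\underset{\hO}{\otimes}W\longrightarrow I\otimes W,\quad x\omega\otimes w\longmapsto x\otimes\omega w .
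\]
The first makes $I$ a right $\hO$-module, in which $\theta$ acts by $y\mapsto\theta'\act y$. The second is left $\hO$-linear for the diagonal action on $I\otimes W$. Together they identify $I\Box W$ with $I\otimes_{\hO}W$, sending $[y\otimes w]$ to $y\otimes w$.

By \eqref{phi} and \eqref{right}, $\cF\circ\can$ is a map of $\hO$-bimodules. Tensoring it over $\hO$ with $W$, we obtain a map of representations
\[
\gamma_W\colon I\underset{B}{\otimes}(I\Box W)\longrightarrow I\otimes W,
\]
where $\hO$ acts on the domain through the first factor. As the actions of $B$ and $\hO$ commute,
\[
(I\Box V)\underset{B}{\otimes}(I\Box W)\cong\Big(\big(I\underset{B}{\otimes}(I\Box W)\big)\otimes V\Big)_\chi .
\]
Under this identification, $(\gamma_W\otimes\id_V)_\chi$ is given by the formula in \eqref{beta}. So $\beta$ is well defined, and it is bijective whenever $\can$ is.

For the converse, let $M$ be any representation. The map
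\[
\hO\otimes M\longrightarrow M\otimes\hO,\qquad\theta\otimes m\longmapsto\theta_{(1)}m\otimes\theta_{(2)},
\]
has the inverse $m\otimes\theta\mapsto\theta_{(2)}\otimes S^{-1}(\theta_{(1)})m$. It carries left multiplication on the first factor to the diagonal action. Hence $(M\otimes\hO)_\chi\cong M$, naturally in $M$. For $V=\hO$, this identifies $\beta$ with $\gamma_W$. If also $W=\hO$, then $\gamma_W$ is $\cF\circ\can$.
\end{proof}

\section{The compact case and the classical case}\label{special}

\begin{proof}[Proof of Theorem~\ref{compact}]
Here $\cO$ is unital, and we take $\varphi\in\hO$ to be the Haar state. By Lemma~\ref{rank}, $\delta(\cA)\subseteq\cA\otimes\cO$. So every dense invariant $*$-ideal $I$ is admissible, and the action is proper. The map $E$ is the conditional expectation onto $A^{\mathrm{co}H}$, and $E(I)=I\cap A^{\mathrm{co}H}$.

For any dense invariant ideal $I$, the ideal $E(I)$ is dense in $A^{\mathrm{co}H}$, so it contains the Pedersen ideal. The ideal of $\cA$ generated by the Pedersen ideal is invariant and self-adjoint. It is dense because $A\,A^{\mathrm{co}H}$ spans a dense subspace of $A$ \cite[Corollary~2.6]{dy13}. It is therefore the smallest dense invariant ideal, and Theorems~\ref{main} and~\ref{mon} apply.
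\end{proof}

Let us check that our definitions agree with those of \cite{bdh17}. If $\delta(a)\in A\otimes\cO$, then $\delta(p\act a)=\delta(a)$ for a suitable $p\in\hO$. Thus $\cA=\{a\;|\;\delta(a)\in A\otimes\cO\}$. If $A$ is unital, the above proof shows that $\cP=\cA$. Left $\cO$-comodules correspond to representations via $\omega v:=\omega(S(v_{(-1)}))v_{(0)}$. The comodule $V\otimes W$ then corresponds to the representation $W\otimes V$, and the cotensor product is the space of invariant elements of $I\otimes V$. The map $[t]\mapsto\varphi t$ identifies $(I\otimes V)_\chi$ with this space. For invariant $t=\sum_jy_j\otimes w_j$, we have $\gamma_W(x\otimes[t])=\sum_jxy_j\otimes w_j$. Hence $\beta$ is the multiplication map used in \cite{bdh17}.

\begin{proof}[Proof of Theorem~\ref{classical}]
For $\omega=\varphi(h\blank)$ we have $(\omega\act f)(x)=\int_Gh(g)f(xg)\,dg$. This function is $K$-finite, since the left $K$-translates of $h$ span a finite-dimensional space. Conversely, a $K$-finite function is fixed by $\omega$ when $h$ is a suitable combination of characters of $K$, extended by zero. So $\cA$ consists of the $K$-finite functions in $C_0(X)$, and $I:=\cO(X)$ is a dense invariant $*$-ideal.

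If $G$ acts properly on $X$ and $f,f'\in I$, then $f(x)f'(xg)$ vanishes for $g$ outside a compact open set. The characteristic function of that set lies in $\cO(G)$, so $I$ is admissible by Lemma~\ref{rank}(a). Conversely, if some ideal is admissible, then the pullback along $(x,g)\mapsto(x,xg)$ sends $C_0(X\times X)$ into $C_0(X\times G)$, so this map is proper. The two notions of properness therefore agree. By the Stone-Weierstrass theorem, the two notions of freeness agree for proper actions.

Every $f\in I$ satisfies $fe=f$ for some $K$-invariant $e\in C_c(X)$. For a free action, Proposition~\ref{pedersen} thus gives $\cP=I$. Finally, $E(I)=C_c(X/G)$. Indeed, given $b\in C_c(X/G)$, choose a $K$-invariant $c\in C_c(X)$ with $E(c)>0$ on the support of $b$. Then $b=E(cb/E(c))$. The assertion now follows from Theorem~\ref{main}.
\end{proof}

\begin{example}
We list some further proper actions.

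(a) Let $G$ act properly on $X$, and let $A$ be a $G$-equivariant $C_0(X)$-algebra. As in the proof above, $\cA\cap C_c(X)A$ is admissible.

(b) Every algebraic quantum group acts properly on $H$ by $\Delta$. Indeed, $\cO$ is an ideal of $\cP_H(H)$ by Lemma~\ref{rank}(a), and it satisfies \eqref{adm}.

(c) For a discrete quantum group, $\hO$ is unital, so $\cA=A$. The Pedersen ideal of $A$ is invariant. To see this, note that for a central projection $z\in\cO$, the $*$-homomorphism $a\mapsto\delta(a)(1\otimes z)$ maps $\mathrm{Ped}(A)$ into $\mathrm{Ped}(A\otimes z\cO)\subseteq\mathrm{Ped}(A)\otimes z\cO$. Hence $\cP=\mathrm{Ped}(A)$, and the action is proper exactly when this ideal satisfies \eqref{adm}.
\end{example}

\section{Application: saturated actions}\label{appl}

The reduced crossed product is the norm closure of $\pi(D)$. We call a proper action \emph{saturated} if $\pi(J_I)$ is norm dense in it for some admissible ideal $I$. For a unimodular group acting by automorphisms $\alpha_g$, the element $x\varphi y$ is the function $g\mapsto x\alpha_g(y)$, so this is Rieffel's condition \cite{r90}. For compact quantum groups, the next statement is \cite[Theorem~1.1]{dy13}.

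\begin{corollary}
A proper action of an algebraic quantum group on a $C^*$-algebra is free if and only if it is saturated.
\end{corollary}

\begin{proof}
If the action is free, then $J_I\supseteq N$, and $\pi(N)$ is norm dense by Lemma~\ref{smallest}. Conversely, suppose that $\pi(J_I)$ is norm dense. Given $r\in D$, choose $j_n\in J_I$ with $\pi(j_n)\to\pi(r)$, and $p\in\hO$ with $pr=r$. By \eqref{lower}, $pj_n\to r$ in $\oD$. So \eqref{dense} holds, and Section~\ref{core} yields the PWG-condition, hence freeness.
\end{proof}

\section*{Appendix: Three counterexamples}
\renewcommand{\thesection}{A}
\setcounter{definition}{0}
\setcounter{equation}{0}

\begin{example}
\emph{The ideal $\cP$ cannot be replaced by $\cP_H(A)$.} The obstruction is the familiar existence of vector bundles that are not of finite type (cf.\ \cite{rs17}). Let $U(1)$ act freely on $X:=\bigsqcup_{n\geq1}S^{2n-1}$ by scalar multiplication. Take an invariant $f\in C_0(X)$ without zeros, and let $z$ be the identity character of $U(1)$. Suppose that $f\otimes z$ lies in the span of $(\cA\otimes1)\delta(\cA)$. Comparing coefficients of $z$, we get $f=\sum_{i=1}^mx_iy_i$ with all $y_i$ homogeneous of degree one. Then $(y_1,\dots,y_m)$ is an odd map $S^{2n-1}\to\C^m\setminus\{0\}$ for every $n$. For $n>m$, this contradicts the Borsuk-Ulam theorem.
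\end{example}

\begin{example}\label{riesz}
\emph{Ellwood's properness is not sufficient.} Let $\mu$ be a probability measure on the circle with full support, whose Fourier coefficients tend to zero. Let $U$ be multiplication by $z$ on $L^2(\mu)$, and let $\Z$ act on $A:=\mathcal{K}(L^2(\mu))$ by $\operatorname{Ad}U$. For $x=|\xi\rangle\langle\eta|$ and $y=|\zeta\rangle\langle\vartheta|$, the function $t:=(x\otimes1)\delta(y)$ on $\Z$ satisfies
\begin{equation}\label{coef}
t(n)U^n=\langle\eta,U^n\zeta\rangle\,|\xi\rangle\langle\vartheta| .
\end{equation}
The sequences $\langle\eta,U^n\zeta\rangle$ belong to $c_0(\Z)$. They span a dense subspace, because an element of $\ell^1(\Z)$ annihilating them has a Fourier transform that vanishes on the support of $\mu$. Hence the closed span of $(A\otimes1)\delta(A)$ is exactly $A\mten c_0(\Z)$.

We can choose $\mu$ singular. For instance, take a singular Riesz product whose Fourier coefficients tend to zero \cite[Chapter~V, \S7]{z59}, and form a convex combination of its translates by a dense sequence. Suppose that $(x^*\otimes1)\delta(x)\in A\otimes\cO$, so that $x^*U^nx=0$ for large $|n|$. For each $\zeta$, the singular measure $|x\zeta|^2\mu$ then has finitely many non-zero Fourier coefficients, so it is zero. Thus $x=0$, and the canonical map cannot be defined on any non-zero $*$-subalgebra of $A$.
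\end{example}

\begin{example}
\emph{Hereditary subalgebras do not behave like ideals.} In Example~\ref{riesz}, take $\mu$ to be the Lebesgue measure. The action is still free. Let $I$ be spanned by the operators $|\xi\rangle\langle\eta|$ with $\xi,\eta\in(z-2)\C[z,z^{-1}]$. This is a dense invariant $*$-subalgebra with local units. It satisfies $IAI\subseteq I$ and \eqref{adm}. However, $\langle\eta,U^n\zeta\rangle$ is the coefficient of $z^{-n}$ in the Laurent polynomial $\bar\eta\zeta$, which vanishes at $z=2$. By \eqref{coef}, every $t$ in the span of $(I\otimes1)\delta(I)$ satisfies
\[
\sum_{n\in\Z}2^{-n}\,t(n)U^n=0 .
\]
No non-zero function supported at $n=0$ has this property. So the canonical map is not surjective for $I$, nor for any non-zero subalgebra of $I$ on which it is defined.
\end{example}

\end{document}
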